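# The exact connectivity of moment map levels on loop groups and isoparametric submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact, connected, simply connected Lie group with maximal torus $T$. Harada, Holm, Jeffrey and Mare proved that the regular levels of the $T\times S^1$ moment map on the group of based $H^1$ loops in $G$ are connected, and Mare extended this to singular levels. We determine, for every level, the exact connectivity of its inclusion into the loop group. It is found by counting walls of the affine Weyl group, and for a fixed $T$-component it grows like the square root of the energy. The same formula holds for all isoparametric submanifolds of affine type in Hilbert space and for their focal manifolds. For the based loop group, and for every other gauge orbit, we also prove rational Kirwan surjectivity at every level and compute the kernel.

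## 1 Introduction

Two basic theorems describe a level of the moment map of a torus action on a compact connected symplectic manifold. Atiyah [At] showed that it is connected or empty. Kirwan [Ki] showed that its rational equivariant cohomology is a quotient of that of the manifold. The kernel of the quotient map was found by Tolman and Weitsman [TW].

In infinite dimensions, convexity of the image is due to Atiyah and Pressley [AP] for based loop groups, and to Terng [Te2] for isoparametric submanifolds of Hilbert space. Harada, Holm, Jeffrey and Mare [HHJM] proved connectedness of the regular levels on $H^1$ loops, and of all levels of the energy. Mare [Ma2] treated singular levels and smoother loops; see also Smith [Sm]. These results concern only the number of components. The paper [HHJM] asks for an extension to Kac–Moody adjoint orbits and isoparametric submanifolds, and raises the question of Kirwan surjectivity. We address both problems in the Hilbert manifold setting, and we replace connectedness by a sharp statement about homotopy groups.

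Let $V$ be a separable real Hilbert space and $N\subset V$ a complete connected isoparametric submanifold. Its parallel and focal manifolds are called *leaves*, and its affine normal spaces are called *sections*. Fix a section $\Sigma$, and place the origin in it. It contains a family of hyperplanes $H$, the *walls*, with multiplicities $m_H\geq1$. The reflections in the walls generate a group $W$. We assume that $N$ is of *affine type*, meaning that $\Sigma\ne0$ and $\Sigma/W$ is compact. Every full irreducible $N$ of infinite dimension is of this type [Te1, HL1]. Homogeneity is not assumed.

Let $M$ be any leaf, $\mathfrak a\subset\Sigma$ any linear subspace, and $P\colon V\to\mathfrak a$ the orthogonal projection. Define
$$\mu\colon M\to\mathfrak a\oplus\mathbb R,\qquad \mu(x)=\left(Px,\tfrac12|x|^2\right).$$

The main example is $V=L^2(S^1,\mathfrak g)$ with $\Sigma=\mathfrak t$. The leaves are the gauge orbits, which model the adjoint orbits at non-zero level of the affine Kac–Moody group. The group $\Omega_1(G)$ of based $H^1$ loops is the leaf through $0$, via $\gamma\mapsto\gamma^{-1}\gamma'$. On this leaf, $\mu$ is the moment map of [HHJM] when $\mathfrak a=\mathfrak t$, and the energy when $\mathfrak a=0$.

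The level over $a=(p,e)$ is empty if $2e<|p|^2$. We therefore always assume $2e\geq|p|^2$, and put $r=(2e-|p|^2)^{1/2}$. For points $b,y$ of a section, let $\ell(b,y)$ be the sum of the multiplicities of the walls that have $b$ and $y$ strictly on opposite sides. Set
$$m(a)=\min\left\{\ell(b,y)\ :\ b\in\mathfrak a,\ \ y\in M\cap\Sigma,\ \ |y-b|^2>|p-b|^2+r^2\right\}.$$
Since $M\cap\Sigma$ is a $W$-orbit, this number depends only on finite-dimensional data.

A pair $(X,Y)$ is *$k$-connected* if every map $(D^j,\partial D^j)\to(X,Y)$ with $0\le j\le k$ can be deformed into $Y$ relative to $\partial D^j$.

**Theorem 1.1.** *Let $a$ be regular or singular, and write $m=m(a)$.*

*(a) The pair $(M,\mu^{-1}(a))$ is $(m-1)$-connected.*

*(b) It is not $m$-connected. In fact $H_m(\mu^{-1}(a);\mathbb Z_2)\to H_m(M;\mathbb Z_2)$ is not onto.*

*(c) There are constants $\kappa>0$ and $C$, depending only on $N$, with $|m(a)-\kappa r|\le C$.*

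**Corollary 1.2.** *(a) The level $\mu^{-1}(a)$ is non-empty if and only if $m(a)\geq1$.*

*(b) If all multiplicities are at least $2$, every level is empty or path connected. For arbitrary multiplicities, the level is path connected once $r$ is large enough.*

*(c) For $M=\Omega_1(G)$ we have*
$$\pi_j(\mu^{-1}(a))\cong\pi_{j+1}(G)\quad\text{for } 0\le j\le m(a)-2.$$
*In this case $\kappa=\min_{u\in\mathfrak t,\,|u|=1}\sum_\alpha|\alpha(u)|$, where the sum is over all roots.*

**Example.** Let $M=\Omega_1(SU(2))$ and $\mathfrak a=\mathfrak t$. Scale the metric so that $M\cap\mathfrak t=\mathbb Z\subset\mathbb R=\mathfrak t$. The walls are the points of $\frac12\mathbb Z$, each of multiplicity $2$. Thus $\ell(b,y)\le2j$ if and only if $|b-y|\le(j+1)/2$. On this interval the maximum of $|y-b|^2-|p-b|^2$ is $(j+1)|p-y|-|p-y|^2$. Hence
$$m(a)=2\left\lfloor\min_{y\in\mathbb Z,\ y\neq p}\left(|p-y|+\frac{r^2}{|p-y|}\right)\right\rfloor .$$

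For gauge orbits we can describe the equivariant cohomology of the levels in all degrees. Write $\mathbb T=T\times S^1$. Its fixed set in $M$ is $M\cap\mathfrak t$.

**Theorem 1.3.** *Let $M$ be a gauge orbit in $L^2(S^1,\mathfrak g)$, for instance $\Omega_1(G)$, and let $\mathfrak a=\mathfrak t$. For every $a$, the restriction*
$$H^*_{\mathbb T}(M;\mathbb Q)\to H^*_{\mathbb T}(\mu^{-1}(a);\mathbb Q)$$
*is onto. Its kernel is $\sum_{b\in\mathfrak t}\mathcal K_b$, where $\mathcal K_b$ is the ideal of classes vanishing at all $y\in M\cap\mathfrak t$ with $|y-b|^2\le|p-b|^2+r^2$.*

The ring $H^*_{\mathbb T}(\Omega G)$ is described by its restrictions to fixed points in [HHH]. At a regular value, Theorem 1.3 therefore gives the rational cohomology ring of the symplectic quotient, as envisaged in [HHJM].

The closest precedents for Theorem 1.1 are finite-dimensional. Mare [Ma1] proved connectedness of the levels for compact isoparametric submanifolds with multiplicities at least $2$. Caine, Needham and Shonkwiler [CNS] and Mare [Ma3, Ma4] studied higher homotopy groups of spaces of frames by estimating codimensions of unstable strata.

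In finite dimensions one retracts a neighbourhood onto a singular level by the gradient flow of $|\mu-a|^2$, using compactness and a Łojasiewicz inequality [Le]. Here the levels are in general non-compact, so $|\mu-a|^2$ fails the Palais–Smale condition (C). We use a different Morse function, which satisfies (C) but only brings a disc close to the level. The main work is to reach the level itself. We show that near the level either a Łojasiewicz-type inequality holds or the Hessian has many uniformly negative directions, and we build a convergent iteration from this alternative. The connectedness theorems of [HHJM, Ma2] are not used.

Section 2 recalls the structure theory, and Section 3 proves a uniform curvature estimate. Section 4 contains the iteration. Theorem 1.1 and Corollary 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

**Remark.** All spaces carry the topology induced from $V$, which for $\Omega_1(G)$ is the $H^1$ topology. We make no claim about smooth or algebraic loops.

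## 2 Background material

### 2.1 Isoparametric submanifolds

A submanifold of finite codimension in $V$ is *proper Fredholm* if its end point map is proper and Fredholm on each normal disc bundle. It is *isoparametric* if moreover its normal bundle is globally flat and its shape operators along each parallel normal field are orthogonally equivalent.

We write $\mathrm{II}$ for second fundamental forms, $A_\nu$ for shape operators, and $f_b(x)=\frac12|x-b|^2$. For a parallel normal field $\zeta$ on $N$, put $\pi_\zeta(z)=z+\zeta(z)$. The leaves are the sets $N_\zeta=\pi_\zeta(N)$. We use the following results of Terng; see [Te1], [PT, Chapters 7 and 8], and also [HL2].

**(I1)** The leaves are closed, connected, proper Fredholm submanifolds. They partition $V$ and meet every section orthogonally. On each leaf the shape operators are compact, and each $f_b$ satisfies condition (C): a sequence on which the function is bounded and its gradient tends to $0$ has a convergent subsequence.

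**(I2)** The walls of a section form a locally finite family. Their reflection group permutes them and preserves multiplicities. Its orbits are the intersections of the section with the leaves. Normal parallel transport gives isometries between sections which preserve walls and multiplicities and keep each point on its leaf.

Composing with the reflection group, we can make such an isometry take a given point of one section to any given point of the other on the same leaf.

**(I3)** The space $T_zN$ is the orthogonal Hilbert sum of a subspace $E_0$ and of subspaces $E_H$, one for each wall. Each $E_H$ is a smooth bundle of rank $m_H$. There are parallel normal fields $v_H$ such that $A_\nu=\langle\nu,v_H\rangle$ on $E_H$ and $H=\{z+\nu:\langle\nu,v_H\rangle=1\}$. On $E_0$ all $A_\nu$ vanish, and $z+E_0\subset N$. The map $\pi_\zeta\colon N\to N_\zeta$ is a submersion with differential $1-A_\zeta$.

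It follows that the tangent space of $N_\zeta$ at $x=\pi_\zeta(z)$ is the sum of $E_0$ and the $E_H$ with $x\notin H$. On this space,
$$A^{N_\zeta}_\nu=A_\nu(1-A_\zeta)^{-1}\qquad(\nu\in\nu_zN).\tag{2.1}$$

**(I4)** (Slice theorem.) For $b\in N_\zeta$, the space $V_b=b+\nu_bN_\zeta$ is the union of the sections $z+\nu_zN$ with $\pi_\zeta(z)=b$. For each leaf $M$, the components of $M\cap V_b$ are compact submanifolds. If a section contains $b$ and $x\in M$, then $T_x(M\cap V_b)$ is the sum of the $E_H$ over its walls with $b\in H$ and $x\notin H$.

**(I5)** (Tautness.) If $f_b$ is a Morse function on a leaf, it is perfect over $\mathbb Z_2$.

### 2.2 Morse theory for the distance functions

Let $h$ be a Morse–Bott function on a complete Hilbert manifold which is bounded below and satisfies (C). Its critical values are discrete, and its critical set at each value is compact. Passing a critical value changes the sublevel set, up to homotopy, by attaching the negative disc bundles [Me].

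For $b\in\Sigma$, (I3) gives
$$V_b=\Sigma\oplus\bigoplus_{H\ni b}E_H.\tag{2.2}$$

**Lemma 2.1.** *For $b\in\Sigma$, the function $f_b$ on $M$ is Morse–Bott, with critical set $M\cap V_b$. Its index at $y\in M\cap\Sigma$ is $\ell(b,y)$. Every critical point $x$ has the same value and index as some $y\in M\cap\Sigma$. If $S$ is the critical manifold through $x$, then $T_xM\ominus T_xS$ is orthogonal to $V_b$.*

*Proof.* The point $x$ is critical if and only if $b\in V_x$. By (I1) and (I4), this says that $x$ and $b$ lie in a common section, or equivalently that $x\in V_b$.

Work in such a section. By (2.1), the Hessian $1-A^M_{b-x}$ is $1$ on $E_0$. For $x\notin H$ it is $h(b)/h(x)$ on $E_H$, where $h$ is an affine function defining $H$. So the index is $\ell(b,x)$, and the kernel is $T_xS$ by (I4). The orthogonal complement of the kernel involves only $E_0$ and walls missing $b$, so it is tangent to the leaf through $b$. Finally, (I2) gives an isometry of this section onto $\Sigma$ that fixes $b$. Take $y$ to be the image of $x$. ∎

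Since $\Sigma/W$ is compact, $W$ contains a lattice of translations. The walls fall into finitely many orbits of this lattice. Each orbit has the form $\{\lambda_i\in t_i+\mathbb Z\}$ for a linear form $\lambda_i$, and has a constant multiplicity $m_i$. The $\lambda_i$ have no common kernel, so $\|u\|_W=\sum m_i|\lambda_i(u)|$ is a norm on $\Sigma$. Counting walls in each orbit gives
$$\bigl|\ell(b,y)-\|y-b\|_W\bigr|\le\sum m_i.\tag{2.3}$$

**Lemma 2.2.** *For each $k$ there is $c_k>0$ with the following property. For every $x\in M$ and $\nu\in\nu_xM$, we have $\langle\mathrm{II}(v,v),\nu\rangle\le-c_k|\nu||v|^2$ on some $k$-dimensional subspace of $T_xM$.*

*Proof.* Assume $|\nu|=1$ and put $b=x-R\nu$. The Hessian of $f_b$ at $x$ is $|v|^2+R\langle\mathrm{II}(v,v),\nu\rangle$. As above, its index is $\ell(b,x)$, computed in a common section. By (2.3) this is at least $k$ for an $R$ independent of $x$ and $\nu$. Take $c_k=1/R$. ∎

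### 2.3 Loop groups

Fix an invariant inner product on $\mathfrak g$, and give $V=L^2(S^1,\mathfrak g)$ the norm $|x|^2=\frac1{2\pi}\int_0^{2\pi}|x(\theta)|^2d\theta$. The group $H^1(S^1,G)$ acts isometrically by $x\mapsto g^{-1}xg+g^{-1}g'$. Its principal orbits are isoparametric, its orbits are the leaves, and $\mathfrak t$ is a section [Te1]. Normalize the roots so that $\operatorname{ad}u$ has eigenvalues $i\alpha(u)$. The walls are then the hyperplanes $\alpha=n$ with $n\in\mathbb Z$, and all have multiplicity $2$.

The torus $\mathbb T$ acts on $V$ continuously, by linear isometries:
$$((t,e^{is})x)(\theta)=\operatorname{Ad}(t)\,x(\theta+s).$$
It preserves every leaf, and its fixed set is $\mathfrak t$. On based loops the rotation is $\gamma\mapsto\gamma(s)^{-1}\gamma(s+\cdot)$. The convention for the rotation in [HHJM] differs from this by $\gamma\mapsto\gamma^{-1}$.

The normal space of the orbit through $b\in\mathfrak t$ consists of the solutions of $\nu'+[b,\nu]=0$. Let $G_b$ be the centralizer of $\exp(2\pi b)$, with Lie algebra $\mathfrak g_b$. Then
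$$V_b=\{\theta\mapsto\operatorname{Ad}(\exp(-\theta b))\nu_0\ :\ \nu_0\in\mathfrak g_b\}.$$
This is the fixed set of the subtorus $\mathbb T_b$ defined as the closure of $\{(\exp sb,e^{is}):s\in\mathbb R\}$.

The stabilizer of $b$ in the gauge group is isomorphic to $G_b$. The map $x\mapsto x(0)-b$ turns its action on $V_b$ into the adjoint action. So each component $S$ of $M\cap V_b$ is an adjoint orbit of $G_b$. The torus $\mathbb T$ acts on $S$ through $(t,e^{is})\mapsto \operatorname{Ad}(t\exp(-sb))$, and the projection $S\to\mathfrak t$ is the usual $T$-moment map up to a constant.

## 3 The second fundamental form of a leaf

Section 4 requires a Taylor expansion whose remainder is uniform over $M$. It comes from the next proposition. For gauge orbits the proposition is immediate from homogeneity, so a reader interested only in loop groups can skip the proof. Related estimates for homogeneous isoparametric submanifolds appear in [GH].

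**Proposition 3.1.** *On every leaf, $\mathrm{II}$ and $\nabla\mathrm{II}$ are bounded.*

*Proof.* By (I4), each normal vector $\nu$ at a point $x$ of a leaf is tangent to a section through $x$. Formula (2.1) then gives
$$\|A_\nu\|\le|\nu|/\rho,\tag{3.1}$$
where $\rho$ is the distance from $x$ to the walls not containing it. By (I2), $\rho$ is constant on the leaf. This bounds $\mathrm{II}$.

*Step 1: $\nabla\mathrm{II}$ on $N$.* Fix $z\in N$. The constants below do not depend on $z$. Let $\mathcal T=(\nabla\mathrm{II})_z$. This is a continuous trilinear map, and it is symmetric by the Codazzi equation.

Number the walls so that $|v_1|\geq|v_2|\geq\cdots$. We have $|v_i|^{-1}=\operatorname{dist}(z,H_i)$, and the walls form finitely many equally spaced families. Hence $\sum|v_i|^2<\infty$. Let $\mathcal E_i$ be the closed span of $E_0$ and the $E_j$ with $j\geq i$. We claim that
$$|\mathcal T(X,Y,X')|\le C|v_i||X||Y||X'|\qquad(Y\in E_i,\ \ X,X'\in\mathcal E_i).\tag{3.2}$$

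Choose a closed codimension one face of an alcove that lies in $H_i$ and contains the point of $H_i$ nearest to $z$. Let $b$ be its barycentre. There are finitely many faces modulo $W$. So $b$ has distance at least $\rho_0>0$ from all other walls, and $|b-z|\le|v_i|^{-1}+C_0$, with $\rho_0$ and $C_0$ independent of $i$. Write $b=\pi_\zeta(z)$ and $L=N_\zeta$. Then $T_bL=T_zN\ominus E_i$.

Extend $Y$ to a local section of $E_i$ with $\nabla_XY\perp E_i$ at $z$. It is a normal field of $L$ along $\pi_\zeta$, so the Weingarten formula gives
$$\nabla_XY=-A^L_Y(X-A_\zeta X).$$
Since $X\in\mathcal E_i$, we have $|A_\zeta X|\le|\zeta||v_i||X|\le(1+C_0|v_1|)|X|$. By (3.1) for $L$, it follows that $|\nabla_XY|\le C_1|X||Y|$. Differentiating the identity $\mathrm{II}(Y,\cdot)=\langle Y,\cdot\rangle v_i$ gives
$$\mathcal T(X,Y,X')=\langle\nabla_XY,X'\rangle v_i-\mathrm{II}(\nabla_XY,X').$$
Since $X'\in\mathcal E_i$, both terms have norm at most $|v_i||\nabla_XY||X'|$. This proves (3.2).

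Now let $X\in T_zN$, with components $X_i\in E_i$ and projections $X^{(i)}\in\mathcal E_i$. Then $X^{(1)}=X$ and $X^{(i)}\to X_0$. The line $z+\mathbb RX_0$ lies in $N$, so $\mathcal T(X_0,X_0,X_0)=0$. The values of the cubic form of $\mathcal T$ at $X^{(i)}$ and $X^{(i+1)}$ differ by three terms of type (3.2), with $Y=X_i$. Summing over $i$ gives
$$|\mathcal T(X,X,X)|\le3C\sum_{i\geq1}|v_i||X_i||X|^2\le3C\Bigl(\sum|v_i|^2\Bigr)^{1/2}|X|^3.$$
Polarization now bounds $\mathcal T$.

*Step 2: $\nabla\mathrm{II}$ on $M=N_\zeta$.* Extend all shape operators to $V$ by zero on the normal space. By Step 1, for a parallel unit normal field $\nu$ on $N$, the map $z\mapsto A_{\nu(z)}$ has uniformly bounded derivative. The same holds for $A_\zeta$.

The spectrum of the compact operator $A_\zeta$ does not depend on $z$. Let $\psi$ be $0$ near $1$, and $(1-t)^{-1}$ near the rest of the spectrum. By Cauchy's integral formula, $\psi(A_\zeta)$ is bounded and has bounded derivative. By (2.1), the same is true of $A^M_{\nu}=A_\nu\psi(A_\zeta)$.

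Take unit vectors $X\in T_xM$ and $\nu_0\in\nu_xM$. By (I4) there is $z\in\pi_\zeta^{-1}(x)$ with $\nu_0\in\nu_zN$. Extend $\nu_0$ to a parallel field $\nu$. The vector $Y=\psi(A_\zeta)X$ has bounded length. It satisfies $d\pi_\zeta(Y)=X$ and $d\nu(Y)=-A_\nu Y\in T_xM$. Therefore the derivative of $\langle A^M_\nu X,X\rangle$ in the direction $Y$ equals $\langle\nabla\mathrm{II}^M(X,X,X),\nu_0\rangle$. This quantity is thus uniformly bounded, and polarization finishes the proof. ∎

## 4 The neighbourhoods of a level

From now on we fix $a$ and move the origin to $p$. Put
$$\phi(x)=\left(Px,\tfrac12(|x|^2-r^2)\right),\qquad e_b=\tfrac12(|b|^2+r^2).$$
The level is $Z=\{x\in M:\phi(x)=0\}$. For $b\in\mathfrak a$ we have $f_b=e_b$ on $Z$, and
$$m=\min\{\ell(b,y):b\in\mathfrak a,\ y\in M\cap\Sigma,\ f_b(y)>e_b\}.\tag{4.1}$$
Let $U_\varepsilon$ be the set of $x\in M$ for which $\phi(x)$ has distance less than $\varepsilon$ from the ray $\{0\}\times(-\infty,0]$. Write $I=[0,1]$. This section proves the following.

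**Proposition 4.1.** *Let $n\geq0$. For all sufficiently small $\varepsilon>0$, every continuous map $g\colon I^n\to U_\varepsilon$ is homotopic in $U_\varepsilon$, relative to $g^{-1}(Z)$, to a map into $Z$. Consequently $(U_\varepsilon,Z)$ is $n$-connected for all sufficiently small $\varepsilon$.*

Let $D=D_x$ and $Q=Q_x$ be the differential and the Hessian of $\phi|_M$ at $x$. Thus
$$Q(v,w)=\bigl(P\,\mathrm{II}(v,w),\ \langle v,w\rangle+\langle x,\mathrm{II}(v,w)\rangle\bigr).$$
We write $Q(v)=Q(v,v)$. For $\xi=(\eta,s)\in\mathfrak a\oplus\mathbb R$, the vector $D^*\xi$ is the tangential part of $\eta+sx$, and
$$\langle Q(v),\xi\rangle=s|v|^2+\langle\mathrm{II}(v,v),\eta+sx\rangle.\tag{4.2}$$

The manifold $M$ is closed in $V$, hence complete. Its geodesics satisfy $\gamma''=\mathrm{II}(\gamma',\gamma')$ and $\gamma'''=\nabla\mathrm{II}(\gamma',\gamma',\gamma')-A_{\gamma''}\gamma'$. By Proposition 3.1 there is $K\geq1$ such that
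$$\|Q_x\|\le K,\qquad\bigl|\phi(\exp_xw)-\phi(x)-Dw-\tfrac12Q(w)\bigr|\le K|w|^3\tag{4.3}$$
whenever $|x|^2\le r^2+2$ and $|w|\le1$. This covers all $x\in U_1$.

The first lemma supplies the Łojasiewicz-type inequality. In it the gradient is taken with respect to a moving centre, while the function is measured from the limiting centre.

**Lemma 4.2.** *Let $b_j\to b$ in $\Sigma$. Let $(x_j)$ be a bounded sequence in $M$ with $\delta_j=|\nabla f_{b_j}(x_j)|\to0$. Then there are $y_j\in M\cap\Sigma$ with $f_b(x_j)=f_b(y_j)+O(\delta_j^2)$ as $j\to\infty$.*

*Proof.* Let $L$ be the leaf through $b$. Each point $w$ near $b$ has a unique nearest point $\Pi(w)$ on $L$, and $\Pi$ is Lipschitz near $b$.

We first show that if $w$ lies in a section $\Sigma'$, then so does $\Pi(w)$. By (I4), some section contains both $w$ and $\Pi(w)$. Map it onto $\Sigma'$ as in (I2), fixing $w$. The image of $\Pi(w)$ is a point of $L\cap\Sigma'$ at the same distance from $w$. By uniqueness it equals $\Pi(w)$.

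In particular $\Pi(b_j)$ lies in the discrete set $L\cap\Sigma$. Hence $\Pi(b_j)=b$ for large $j$.

Put $w_j=b_j+\nabla f_{b_j}(x_j)$. Then $x_j-w_j$ is normal to $M$ at $x_j$, so $x_j$ and $w_j$ lie in a section $\Sigma_j$. This section also contains $b_j'=\Pi(w_j)$, and
$$|b_j'-b|=|\Pi(w_j)-\Pi(b_j)|=O(\delta_j).$$
Map $\Sigma_j$ onto $\Sigma$ as in (I2), taking $b_j'$ to $b$. Let $y_j$ be the image of $x_j$. Then
$$f_b(x_j)=f_b(y_j)+\langle x_j-b_j',b_j'-b\rangle+\tfrac12|b_j'-b|^2.$$
The vector $x_j-b_j'$ is bounded and normal to $L$ at $b_j'$. The chord $b_j'-b$ of $L$ has normal component $O(|b_j'-b|^2)$. So the last two terms are $O(\delta_j^2)$. ∎

**Lemma 4.3.** *For each $k$ there is $c\in(0,1]$ with the following property. Suppose that $x\in M$ has $0<d=|\phi(x)|\le c$, and that $\xi$ is a unit vector with*
$$\langle\xi,\phi(x)\rangle\geq d/2,\qquad|D^*\xi|^2\le c\,d.$$
*Then $\langle Q(v),\xi\rangle\le-2c|v|^2$ on some $k$-dimensional subspace of $T_xM$.*

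*Proof.* Suppose that there are counterexamples $x_j$ and $\xi_j=(\eta_j,s_j)$ for $c=1/j$. Write $d_j=|\phi(x_j)|$. The $x_j$ are bounded, and after passing to a subsequence $\xi_j\to\xi=(\eta,s)$.

Assume first that $s\le0$. Let $\nu_j$ be the normal part of $\eta_j+s_jx_j$. By (4.2) and Lemma 2.2, we have $\langle Q(v),\xi_j\rangle\le(s_j-c_k|\nu_j|)|v|^2$ on a $k$-dimensional subspace. If $s=0$, then $|\nu_j|\to1$, because the tangential part $D^*\xi_j$ tends to $0$. So for both $s<0$ and $s=0$ we have $\limsup(s_j-c_k|\nu_j|)<0$. This is a contradiction.

Assume now that $s>0$. Put $b_j=-\eta_j/s_j$ and $b=-\eta/s$. Then
$$|\nabla f_{b_j}(x_j)|^2=s_j^{-2}|D^*\xi_j|^2=o(d_j),\qquad\langle\xi,\phi\rangle=s(f_b-e_b).$$
Lemma 4.2 gives
$$\langle\xi,\phi(x_j)\rangle=s(f_b(y_j)-e_b)+o(d_j).$$
The left side tends to $0$, and $f_b(M\cap\Sigma)$ is a closed discrete set. Hence $f_b(y_j)=e_b$ for large $j$, so the left side is $o(d_j)$. But it is at least $(\frac12-|\xi-\xi_j|)d_j$, again a contradiction. ∎

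The next lemma chooses negative directions continuously. Put $k=3^n+\dim\mathfrak a+1$.

**Lemma 4.4.** *Let $g\colon I^n\to M$ be continuous, and let $B\subset O\subset I^n$ with $B$ compact and $O$ open. Let $q_t$, for $t\in O$, be a norm-continuous family of bounded symmetric bilinear forms on $T_{g(t)}M$. Suppose that, for some $\gamma>0$ and every $t\in B$, we have $q_t(v,v)\le-\gamma|v|^2$ on a $k$-dimensional subspace.*

*Then for every $\delta>0$ there is a continuous vector field $v$ along $g$, supported in $O$, with*
$$|v|\le1,\qquad|v|=1\text{ on }B,\qquad q_t(v,v)\le0,\qquad|Dv|\le\delta.$$

*Proof.* Extend $q_t$ and $D_{g(t)}$ to $V$ by tangential projection. Cut $I^n$ into small equal cubes. Number those that meet $B$, and choose $t_j\in B$ in the $j$th one. Choose continuous functions $\chi_j$, supported in slight enlargements of these cubes, with $\sum\chi_j^2=1$ on $B$. Each support meets at most $3^n-1$ others.

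Choose unit vectors $v_j$ successively in the given subspaces at $t_j$. We require $D_{g(t_j)}v_j=0$, and $q_{t_j}(v_j,v_i)=0$ whenever $i<j$ and the supports of $\chi_i$ and $\chi_j$ meet. This is possible because there are at most $k-1$ linear conditions.

Let $w(t)$ be the tangential part of $\sum\chi_j(t)v_j$. At most $3^n$ terms are non-zero at any point. As the mesh tends to $0$, uniform continuity gives $q_t(w,w)\le-\gamma+o(1)$ and $|Dw|=o(1)$, uniformly on $B$. The first estimate bounds $|w|$ away from $0$ on $B$.

For a fine mesh, the unit field $w/|w|$ therefore satisfies the last two required inequalities strictly on $B$, and hence near $B$. Multiply it by a cut-off function. ∎

*Proof of Proposition 4.1.* Take $c$ from Lemma 4.3 for this $k$, and let
$$\lambda=\frac{12K^2}{c},\qquad\sigma=\frac{c}{4K^2},\qquad0<\varepsilon\le\Bigl(\frac{c}{32K}\Bigr)^2.$$

*Step 1: raising the energy.* We first deform $g$ into $\{|\phi|<\varepsilon\}$. Put $h(t)=\max(0,r^2-|g(t)|^2)$, and let $J$ be a large integer. Starting from $g_0=g$, we construct maps $g_1,\dots,g_J$.

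Apply Lemma 4.4 to $g_i$, with $B=I^n$, $\delta=1/J$ and
$$q_t(v,v)=\sum_l|A_{\nu_l}v|^2-J^{-2}|v|^2.$$
Here $(\nu_l)$ is an orthonormal basis of the normal space of $M$. The hypothesis of the lemma holds because the shape operators are compact and $M$ has infinite dimension. We obtain a unit field $v$ with $|Dv|\le1/J$ and $|\mathrm{II}(v,v)|\le1/J$. Deform $g_i$ to $g_{i+1}$ through the maps
$$\exp_{g_i}\bigl(\tau\sqrt{h/J}\,v\bigr),\qquad\tau\in I.$$

If $g_i$ takes values in $U_\varepsilon$, then by (4.3) this changes $\phi$ by $(0,\tau^2h/2J)+O(J^{-3/2})$. The implied constant depends only on $K$ and $r$. The segment from $\phi(g)$ to $\phi(g)+(0,h/2)$ has constant distance from the ray. This distance is the norm of its end point, and its maximum over $I^n$ is less than $\varepsilon$.

For large $J$, induction on $i$ shows that $\phi$ follows this segment up to an error $O(J^{-1/2})$. So the homotopy stays in $U_\varepsilon$ and ends in $\{|\phi|<\varepsilon\}$. It is stationary on $g^{-1}(Z)$, where $h=0$.

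*Step 2: a first-order correction.* At a point $x$ with $0<d=|\phi(x)|<\varepsilon$, define
$$u=-D^*(DD^*+\lambda d)^{-1}\phi,\qquad\psi=\phi+Du.$$
This is the classical Levenberg–Marquardt step. We have $\psi=\lambda d(DD^*+\lambda d)^{-1}\phi\neq0$ and $D^*\psi=-\lambda d\,u$. Therefore
$$d^2=|\psi-Du|^2=|\psi|^2+2\lambda d|u|^2+|Du|^2.$$
Write $|\psi|=(1-\theta)d$, where $0\le\theta<1$. It follows that
$$\lambda|u|^2\le\theta d,\qquad|Du|^2\le2\theta d^2.\tag{4.4}$$
Both $u$ and $\theta$ depend continuously on $x$.

By (4.4), the unit vector $\xi=\psi/|\psi|$ satisfies
$$|D^*\xi|^2\le\frac{\lambda\theta d}{(1-\theta)^2},\qquad|\xi-\phi/d|\le2\sqrt{2\theta}.$$
So there is $\theta_0>0$, depending only on $c$ and $K$, such that when $\theta\le\theta_0$ Lemma 4.3 applies to $\xi$ and $K|\xi-\phi/d|\le c/2$. At such points
$$\langle Q(v),\phi/d\rangle\le-\tfrac32c|v|^2\quad\text{on a $k$-dimensional subspace.}\tag{4.5}$$

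*Step 3: reducing the error by a fixed factor.* Let $g\colon I^n\to M$ have $0<d_*=\max|\phi\circ g|<\varepsilon$. Regard $d$, $u$ and $\theta$ as functions of $t\in I^n$. By (4.5) we may apply Lemma 4.4 with
$$B=\{d\geq d_*/2,\ \theta\le\theta_0\},\qquad O=\{d>0\},\qquad q(v,v)=\langle Q(v),\phi/d\rangle+c|v|^2.$$
The number $\delta$ will be chosen below. With the resulting field $v$, put
$$v'=\sqrt{\sigma d}\,v,\qquad w=\tfrac12u+v'.$$
Then $|w|\le\sqrt d$. So $w$ extends continuously by zero to $g^{-1}(Z)$.

For $\tau\in I$, (4.3) gives
$$\phi(\exp\tau w)=\tfrac12(\phi+\tau Du)+\tfrac12\bigl(\phi+\tau^2Q(v')\bigr)+R,$$
where
$$|R|\le\delta+\tau^2\Bigl(\tfrac K2|u||v'|+\tfrac K8|u|^2+K|w|^3\Bigr).$$
We have
$$\tfrac K2|u||v'|\le\tfrac c{16}|v'|^2+\tfrac{K^2}c|u|^2,\qquad K|w|^3\le\tfrac c{32}\bigl(\tfrac12|u|^2+2|v'|^2\bigr).$$
The total coefficient of $|u|^2$ is at most $3K^2/c=\lambda/4$. Hence, by (4.4),
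$$|R|\le\delta+\tau^2\bigl(\tfrac c8|v'|^2+\tfrac14\theta d\bigr).$$

Convexity of the norm gives $|\phi+\tau Du|\le(1-\tau\theta)d$. Since $q(v',v')\le0$ and $|v'|^2\le\sigma d$, we also have
$$|\phi+\tau^2Q(v')|\le d+\tau^2\langle Q(v'),\phi/d\rangle+\frac{\tau^4|Q(v')|^2}{2d}\le d-\tfrac78c\,\tau^2|v'|^2.$$
Combining the three estimates,
$$|\phi(\exp\tau w)|\le\Bigl(1-\tfrac{\tau^2}4\bigl(\theta+c\sigma|v|^2\bigr)\Bigr)d+\delta.\tag{4.6}$$

Put $\beta=\min(\theta_0,c\sigma)\le\frac14$. Wherever $d\geq d_*/2$, we have $\theta+c\sigma|v|^2\geq\beta$. Choose $\delta<\min(\beta d_*/8,\ \varepsilon-d_*)$. By (4.6), the homotopy $\exp_g(\tau w)$ stays in $\{|\phi|<\varepsilon\}\subset U_\varepsilon$. Its final map satisfies $|\phi|\le(1-\beta/8)d_*$ everywhere. The homotopy fixes $g^{-1}(Z)$ and moves each point by at most $\sqrt{d_*}$.

*Step 4: passing to the limit.* The constant $\beta$ does not depend on $g$. Repeat Step 3, stopping if $d_*$ becomes $0$. The displacements are bounded by a convergent geometric series. Since $M$ is closed, the concatenated homotopies converge uniformly to a continuous map into $Z$. ∎

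## 5 The connectivity of the levels

It remains to move discs from $M$ into $U_\varepsilon$. For $\Lambda>0$ and $p'\in\mathfrak a$, consider
$$F(x)=\tfrac12|x-p'|^2+\tfrac\Lambda2|Px|^2,\qquad b(x)=p'-\Lambda Px\in\mathfrak a.$$
The function $F$ plays the role that the norm square of the moment map plays in [Ki]. Expanding the squares shows that, for $x,x'\in V$ and $b=b(x)$,
$$F(x')-F(x)=f_b(x')-f_b(x)+\tfrac\Lambda2|Px'-Px|^2.\tag{5.1}$$

**Proposition 5.1.** *Given $\varepsilon>0$, we can choose $\Lambda$, $p'$ and a regular value $c_0$ of $F|_M$ with the following properties.*

*(a) The function $F|_M$ is Morse–Bott and satisfies (C).*

*(b) A point $x\in M$ is critical for $F$ if and only if it is critical for $f_{b(x)}$. The two Hessians then have the same negative space.*

*(c) The set $X=\{x\in M:F(x)\le c_0\}$ satisfies $Z\subset X\subset U_\varepsilon$.*

*(d) If $x\in M\setminus X$ and $b=b(x)$, then $f_b(x)>e_b$.*

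*(e) For each $j$, only finitely many critical manifolds have index at most $j$.*

*Proof.* By (5.1), $\nabla F(x)=\nabla f_{b(x)}(x)$. At a critical point $x$, with $b=b(x)$, the same identity gives
$$\operatorname{Hess}F(v,v)=\operatorname{Hess}f_b(v,v)+\Lambda|Pv|^2.$$
Let $S$ be the critical manifold of $f_b$ through $x$. By Lemma 2.1, $P$ vanishes on $T_xM\ominus T_xS$. This proves (b). It also shows that the kernel of $\operatorname{Hess}F$ is $T_xS\cap\ker P$. The Hessian is a compact perturbation of the identity, so it is invertible on the orthogonal complement of its kernel.

Suppose that $F(x_j)$ is bounded and $\nabla F(x_j)\to0$. Then $(x_j)$ is bounded, and along a subsequence $b(x_j)$ converges to some $b$. Hence $\nabla f_b(x_j)\to0$ along that subsequence. So (C) for $F$ follows from (C) for $f_b$.

We next arrange the Morse–Bott property. For $b\in\mathfrak a$, let $\mathfrak b$ be the intersection of $\mathfrak a$ with all walls through $b$, and let $\vec{\mathfrak b}$ be its direction space. Let $S$ be a component of $M\cap V_b$. By (2.2), only countably many pairs $(\mathfrak b,S)$ arise. Also by (2.2), $S$ consists of critical points of $f_{b'}$ for every $b'\in\mathfrak b$. So $f_{b'}-f_b$ is constant on $S$. It follows that $P(S)$ lies in a translate of $\mathfrak a\ominus\vec{\mathfrak b}$.

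For fixed $\Lambda$, Sard's theorem shows that almost every $p'$ is a regular value of all the maps
$$\mathfrak b\times S\to\mathfrak a,\qquad(b',x)\mapsto b'+\Lambda Px.$$
Take such a $p'$. Let $x$ be critical for $F$, with $b=b(x)$ and $x\in S$. Every point of $S\cap P^{-1}(Px)$ is then critical for $F$. At each of these points, regularity of $p'$ says that $P$ maps the tangent space of $S$ onto $\mathfrak a\ominus\vec{\mathfrak b}$. So $S\cap P^{-1}(Px)$ is a manifold whose tangent space is the kernel of the Hessian. This proves (a).

On $X$ we have $|Px|^2\le2c_0/\Lambda$ and $|x|\le\sqrt{2c_0}+|p'|$. On $Z$ we have $F=\frac12(r^2+|p'|^2)$. Choose first $\Lambda$ large, then $p'$ small and generic, and then a regular value $c_0$ slightly greater than $\frac12(r^2+|p'|^2)$. This gives (c).

For (d), take any $x'\in V$ with $Px'=0$ and $|x'|=r$. Then $F(x')<c_0<F(x)$. By (5.1), $e_b=f_b(x')<f_b(x)$.

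Finally, let $x$ be critical of index at most $j$. By (b), Lemma 2.1 and (2.3), $|x-b(x)|$ is bounded in terms of $j$. Since $P(x-b(x))=(1+\Lambda)Px-p'$, this bounds $Px$, hence $b(x)$, and hence $F(x)$. Now (e) follows from (a). ∎

*Proof of Theorem 1.1.* (a) We may assume $m\geq1$. By Proposition 4.1, choose $\varepsilon$ so that $(U_\varepsilon,Z)$ is $(m-1)$-connected. Take $F$ and $X$ from Proposition 5.1.

Let $x\notin X$ be critical for $F$, and put $b=b(x)$. By parts (b) and (d) of that proposition and by Lemma 2.1, its index is $\ell(b,y)$ for some $y\in M\cap\Sigma$ with $f_b(y)>e_b$. By (4.1) the index is at least $m$. Thus $(M,X)$ is $(m-1)$-connected.

A map $(D^j,\partial D^j)\to(M,Z)$ with $j<m$ can therefore be deformed, relative to the boundary, first into $X\subset U_\varepsilon$ and then into $Z$.

(b) Let $(b,y)$ attain the minimum in (4.1). Move $b$ slightly towards $y$, and then much less in a generic direction of $\Sigma$. This gives a point $b'$ on no wall, arbitrarily close to $b$, with $\ell(b',y)=m$. Indeed, the first move puts the point on the same side as $y$ of every wall through $b$ that misses $y$, and walls through $y$ are never counted.

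The set $Z$ is bounded, and on it $f_b=e_b<f_b(y)$. So if $b'$ is close enough to $b$, there is a regular value $c'<f_{b'}(y)$ with $Z\subset\{f_{b'}\le c'\}$.

By Lemma 2.1 and (2.2), $f_{b'}$ is a Morse function with critical set $M\cap\Sigma$. By (2.3) it has finitely many critical points of index $m$. One of them is $y$, which lies above $c'$. Tautness gives
$$\dim H_m(\{f_{b'}\le c'\};\mathbb Z_2)<\dim H_m(M;\mathbb Z_2)<\infty.$$
The map from $H_m(Z;\mathbb Z_2)$ factors through the smaller space, so it is not onto.

(c) Put $\kappa=\min_{|u|=1}\|u\|_W$. Every pair in (4.1) has $|y-b|>r$, so (2.3) gives $m\geq\kappa r-\sum m_i$.

For the upper bound, let $u$ be a unit vector with $\|u\|_W=\kappa$. Let $\Delta$ be the diameter of an alcove. There is $y\in M\cap\Sigma$ within distance $\Delta$ of $(r+2\Delta)u$. Then $|y|>r$, so the pair $(0,y)$ occurs in (4.1). By (2.3), $\ell(0,y)\le\kappa r+C$. ∎

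*Proof of Corollary 1.2.* The manifold $M$ is path connected. So $(M,Z)$ is $0$-connected exactly when $Z\neq\emptyset$, which gives (a). If the pair is $1$-connected, then $Z$ is path connected. When all multiplicities are at least $2$, we cannot have $m=1$. In general $m\geq2$ for large $r$. This gives (b). For (c), use the homotopy sequence of the pair, the isomorphism $\pi_j(\Omega_1(G))\cong\pi_{j+1}(G)$, and the description of the walls in Section 2.3. ∎

## 6 The equivariant cohomology of the levels

In this section $M$ is a gauge orbit, $\mathfrak a=\mathfrak t$, and coefficients are rational. The functions $F$ and $f_b$, and the sets $Z$, $X$ and $U_\varepsilon$, are $\mathbb T$-invariant. Propositions 4.1 and 5.1 allow us to follow the arguments of Atiyah–Bott [AB], Kirwan [Ki] and Tolman–Weitsman [TW].

By Section 2.3, each critical manifold $S$ of $f_b$ is a compact Hamiltonian $\mathbb T$-manifold, whose moment map levels are the levels of $P$. We use two theorems from [Ki]: restriction from $H^*_{\mathbb T}(S)$ to a level is surjective, and restriction to the fixed set $S\cap\mathfrak t$ is injective. The levels that occur below are submanifolds of $S$.

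**Lemma 6.1.** *Let $h$ be either $f_b$ with $b\in\mathfrak t$, or the function $F$ of Proposition 5.1.*

*(a) Let $c$ be a critical value, with critical set $Y$. Put $M^\pm=\{h\le c\pm\delta\}$ for small $\delta>0$. Let $\mathrm{eu}$ be the equivariant Euler class of the negative bundle over $Y$, taken componentwise. Then restriction to $Y$ maps*
$$\ker\bigl(H^*_{\mathbb T}(M^+)\to H^*_{\mathbb T}(M^-)\bigr)$$
*isomorphically onto $\mathrm{eu}\cdot H^*_{\mathbb T}(Y)$.*

*(b) Restriction from $H^*_{\mathbb T}(M)$ to any regular sublevel set of $h$ is onto. In each degree it is an isomorphism for all sufficiently high regular sublevel sets.*

*Proof.* The exponential map sends a small negative disc bundle and its boundary to $(M^+,M^-)$. By Morse–Bott theory, this map of pairs induces an isomorphism on ordinary cohomology. It is equivariant, because $\mathbb T$ acts by isometries preserving $h$. By the Serre spectral sequence of the Borel construction, it also induces an isomorphism on $H^*_{\mathbb T}$. This uses only continuity of the action, which matters because the rotation action on $M$ is not smooth.

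Each component of $Y$ lies in some $V_b$, the fixed set of $\mathbb T_b$. By Lemma 2.1 and Proposition 5.1(b), its negative spaces are finite-dimensional and orthogonal to $V_b$. So $\mathbb T_b$ fixes the component and fixes no non-zero vector of its negative bundle. The bundle is therefore orientable, and $\mathrm{eu}$ is not a zero divisor, by the Atiyah–Bott lemma [AB, §13].

Under the Thom isomorphism, the composite
$$H^*_{\mathbb T}(M^+,M^-)\to H^*_{\mathbb T}(M^+)\to H^*_{\mathbb T}(Y)$$
is multiplication by $\mathrm{eu}$, so it is injective. This proves (a). It also shows that $H^*_{\mathbb T}(M^+)\to H^*_{\mathbb T}(M^-)$ is onto.

Only finitely many critical manifolds have index below a given bound. For $F$ this is Proposition 5.1(e), and for $f_b$ it follows from Lemma 2.1 and (2.3). So the connectivity of $(M,\{h\le c\})$ tends to infinity with the regular value $c$. This proves (b). ∎

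*Proof of Theorem 1.3.* Fix a degree $j$. Choose $\varepsilon$ so that $(U_\varepsilon,Z)$ is $(j+1)$-connected. Then $H^j_{\mathbb T}(U_\varepsilon)\to H^j_{\mathbb T}(Z)$ is an isomorphism. Take $F$ and $X$ from Proposition 5.1. The isomorphism factors through $H^j_{\mathbb T}(X)$, so $H^j_{\mathbb T}(X)\to H^j_{\mathbb T}(Z)$ is onto. Together with Lemma 6.1(b), this proves surjectivity.

Let $\omega\in\mathcal K_b$. By injectivity of restriction to fixed points, $\omega$ vanishes on every critical manifold of $f_b$ with value at most $e_b$. By Lemma 6.1(a) and induction, it vanishes on $\{f_b\le e_b+\delta\}$ for small $\delta$. This set contains $Z$. So each $\mathcal K_b$ lies in the kernel.

Conversely, let $\omega\in H^j_{\mathbb T}(M)$ vanish on $Z$. Then it vanishes on $U_\varepsilon$, and hence on $X$. Let $c>c_0$ be a critical value of $F$, with $Y$ and $M^\pm$ as in Lemma 6.1. Suppose that $\omega$ vanishes on $M^-$. We show that it can be changed by an element of $\sum\mathcal K_b$ so that it vanishes on $M^+$.

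The map $x\mapsto b(x)$ is locally constant on the compact set $Y$, by the proof of Proposition 5.1. It therefore divides $Y$ into finitely many pieces $Y_b$. On $Y_b$ the map $P$ has a constant value $p_b$. By (5.1), $f_b$ has a constant value $c_b$ there, and
$$F(x)-c=f_b(x)-c_b+\tfrac\Lambda2|Px-p_b|^2\qquad(x\in M).\tag{6.1}$$
Thus $Y_b=S_b\cap P^{-1}(p_b)$, where $S_b$ is the critical set of $f_b$ at the value $c_b$. By Proposition 5.1(d), $c_b>e_b$.

By Lemma 6.1(a), $\omega|_{Y_b}=\mathrm{eu}\cdot\vartheta_b$ for some class $\vartheta_b$. Extend $\vartheta_b$ to $S_b$ by Kirwan's theorem. The negative bundles of $F$ and $f_b$ agree over $Y_b$. So Lemma 6.1, applied to $f_b$, gives a class $\omega_b\in H^j_{\mathbb T}(M)$ that equals $\omega$ on $Y_b$ and vanishes on $\{f_b\le c'\}$ for every $c'<c_b$. Since $c_b>e_b$, we have $\omega_b\in\mathcal K_b$.

By (6.1), $f_b\le c_b-\delta$ on $M^-$. For $b'\neq b$ we have $p_{b'}\neq p_b$, so (6.1) also shows that $f_b$ has a constant value less than $c_b$ on $Y_{b'}$. Hence $\omega_b$ vanishes on $M^-$ and on each $Y_{b'}$ with $b'\neq b$. The class $\omega-\sum_b\omega_b$ therefore vanishes on $M^-$ and on $Y$. By Lemma 6.1(a) it vanishes on $M^+$.

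Apply this to the critical values above $c_0$ in increasing order. By Lemma 6.1(b), the remaining class is zero after finitely many steps. Hence $\omega\in\sum_b\mathcal K_b$. ∎
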